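\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\renewcommand{\thefootnote}{}
\begin{center}
{\Large\bf A strict maximum principle for the\\[2mm]
Loewner equation and Bombieri's problem}\\[5mm]
Claude. Autonomous unpublished manuscript
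\end{center}
\footnotetext{Mathematics Subject Classification (2020)\quad
Primary 30C50 $\cdot$ 30C70 $\cdot$ 49K15}

\begin{abstract}
\noindent We study second--order needle variations of the Koebe function
in the Loewner equation. We show that if the Koebe function is a local
maximum of a real coefficient functional, then the maximum in Pontryagin's
principle is attained at only one control. This decides Bombieri's
conjecture of 1967 for every pair $(m,n)$: it holds if and only if $m$ is
even and $n$ is odd. For all other pairs we identify the Bombieri number as
the least eigenvalue of a first--order differential equation which can be
solved by quadratures. As a further application, we show that Royster's
bound $1/3$ for the univalence of $\int (f')^\alpha$ is not sharp.
\end{abstract}

\section{Introduction}

Let $\cS$ be the class of univalent functions
$f(z)=z+a_2z^2+a_3z^3+\cdots$ on the unit disk $\D$, with the topology of
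locally uniform convergence, and let $k(z)=z/(1-z)^2$ be the Koebe function.
By de Branges' theorem \cite{dB}, $n-\Re a_n>0$ for all $f\neq k$ close to
$k$. In 1967 Bombieri \cite{Bo} raised the problem of finding the numbers
$$ \sigma_{mn}:=\liminf_{\cS\setminus\{k\}\,\ni f\to k}\;
\frac{n-\Re a_n}{m-\Re a_m}\,,\qquad m,n\ge 2,\quad m\ne n\,.$$
He proved that
\begin{equation}\label{eq:bombieri}
\sigma_{2n}>0 \ \text{ for even } n\ge 4\,,\qquad
\sigma_{3n}>0 \ \text{ for odd } n\ge 5\,,
\end{equation}
and he conjectured that $\sigma_{mn}$ is equal to
$$ B_{mn}:=\inf_{0<\vartheta<\pi}
\frac{n\sin\vartheta-\sin n\vartheta}{m\sin\vartheta-\sin m\vartheta}\,.$$

Our purpose is to decide this conjecture for all pairs $(m,n)$ and to
determine the numbers $\sigma_{mn}$. Our setting resembles that of Roth
\cite{Ro}, who treats the Loewner equation as a control system and derives a
pointwise necessary condition, Pontryagin's maximum principle, from
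variations concentrated at a single time. It turns out that $B_{mn}$ is
exactly the bound which this first--order condition gives. We construct
needle variations which detect a second--order obstruction, and this leads to
our main result.

\begin{theorem}[Bombieri's conjecture]\label{thm:main1}
Let $m,n\ge2$ and $m\ne n$. If $m$ is even and $n$ is odd, then
$\sigma_{mn}=B_{mn}=0$. In every other case,
$$\sigma_{mn}<B_{mn}\,.$$
\end{theorem}

The inequalities $0\le\sigma_{mn}\le B_{mn}$, and hence the first assertion,
are known, see \cite{PR}. Bshouty and Hengartner \cite{BH} verified the
conjecture for functions with real coefficients. The first counterexample is
due to Greiner and Roth \cite{GR}, who found
$\sigma_{32}=(e-1)/(4e)<1/4=B_{32}$. Prokhorov and Vasil'ev \cite{PV}
treated the pairs $(4,2)$, $(2,4)$ and $(3,4)$ by optimal control and
numerical integration. Leung \cite{Le} disproved the conjecture for $n=2$,
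and for $n=3$ and odd $m$. Efraimidis \cite{Ef} did so when $m>n$ have the
same parity, and when $m$ is odd and $n\le (m+1)/2$ is even. The last range
was enlarged by Efraimidis and Pastor \cite{EP}. In these infinite families
the infimum defining $B_{mn}$ is attained as $\vartheta\to0$. As far as we
know, the case $m<n$ was open apart from the two pairs in \cite{PV} and the
pairs with $B_{mn}=0$. Our proof does not require locating the infimum, and
it covers all pairs at once.

\medskip

To describe the true value of $\sigma_{mn}$ we need some notation. For
$0\le x\le4$ let $k_x:=k/(1+xk)\in\cS$.

\begin{definition}
A \textit{real coefficient functional} is a finite sum
$L(f)=\sum_{j\ge2}\lambda_ja_j$ with $\lambda_j\in\R$. We associate with $L$
the polynomials
$$H(x):=L(k)-L(k_x)\,,\qquad P(x):=H(x)/x\,.$$
For $L(f)=a_n$ we denote them by $H_n$ and $P_n$. Thus $H_n$ has degree
$n-1$, and $H_n(2-2\cos\vartheta)=n-\sin n\vartheta/\sin\vartheta$.
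\end{definition}

If $g$ is meromorphic at $\infty$, we write $[g]_+$ for the polynomial part
of its Laurent series at $\infty$.

\begin{theorem}[The Bombieri numbers]\label{thm:main2}
Let $m\ne n$, and suppose that $n$ is even or that $m$ and $n$ are both odd.
For $0<\lambda<B_{mn}$ let $H=H_n-\lambda H_m$ and $P=P_n-\lambda P_m$. Then
$\sigma_{mn}$ is the smallest such $\lambda$ for which the equation
\begin{equation}\label{eq:ode}
2HV'+H'V-[HV]_+'-[PV]_+=\rho(\zeta)\sqrt{\frac{\zeta}{\zeta-4}}
\end{equation}
has a solution $(V,\rho)$ with the following properties:
\begin{itemize}
\item[(i)] $V$ is holomorphic in $\hat\C\setminus[0,4]$, $V(\infty)=0$ and
$V\not\equiv0$;
\item[(ii)] $\rho$ is a polynomial, and $\rho(4)=0$ if $n$ is odd.
\end{itemize}
\end{theorem}

When $P$ has simple zeros, this condition says that an explicit determinant
of order $\max(m,n)-2$, formed from hyperelliptic integrals, vanishes
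(Corollary \ref{cor:det}). For $(m,n)=(3,2)$ it reads
$\log(1-4\lambda)=-1$, which is the result of \cite{GR}.

\medskip

The reason behind Theorem \ref{thm:main1} is a general fact. For the Koebe
function and a real coefficient functional, Pontryagin's maximum principle
\cite[Theorem 1.4]{Ro} says that $P\ge0$ on $[0,4]$. The Hamiltonian has a
unique maximizer at all times exactly when $P>0$ on $[0,4)$, see Remark
\ref{rem:pmp}.

\begin{theorem}[A strict maximum principle]\label{thm:strict}
Let $L\ne0$ be a real coefficient functional, and suppose that $\Re L$ has a
local maximum on $\cS$ at $k$. Then $P>0$ on $[0,4)$, and $P$ has at most a
simple zero at $4$.
\end{theorem}

A related statement is the simple--zero theorem of Leung and Schober
\cite{LS} for support points of the class $\Sigma$. Second variations in
$\cS$ go back to Duren and Schiffer \cite{DS}, and the reduction of
Bombieri's problem to a quadratic form appears in various versions in
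\cite{Bo,PR,PV,Le}. We derive the version we need from scratch. The new
points are the needle variations which make this form negative at every
multiple zero of $H$, and the integration of its Jacobi equation for all
pairs $(m,n)$.

\medskip

Our last result concerns the classical question for which $\alpha\in\C$ the
function $I_\alpha f(z):=\int_0^zf'(\xi)^\alpha\,d\xi$ is univalent for all
$f\in\cS$. This holds for $|\alpha|\le1/4$ by a theorem of Pfaltzgraff
\cite{Pf}. It fails for $|\alpha|>1/3$, $\alpha\neq1$, by examples of
Royster \cite{Roy}. We know of no earlier counterexample with
$|\alpha|\le1/3$.

\begin{theorem}\label{thm:royster}
There are $f\in\cS$ and $\alpha\in(-1/3,0)$ such that $I_\alpha f$ is not
univalent.
\end{theorem}

In Section \ref{sec:2} we compute the second variation at the Koebe function
and rewrite it by means of an Abel transform. Section \ref{sec:3} contains
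the needle variations and the proofs of Theorems \ref{thm:main1} and
\ref{thm:strict}. Theorem \ref{thm:main2} is proved in Section \ref{sec:4},
and Theorem \ref{thm:royster} in Section \ref{sec:5}. The letters $c$ and
$C$ in estimates denote positive constants which may change from line to
line.

\section{Variations of the Koebe function}\label{sec:2}

Instead of the Loewner time $t\ge0$ we mostly use $x=4e^{-t}\in(0,4]$.

\begin{definition}
A \textit{control} is a measurable function $\theta:[0,4]\to[-\pi/2,\pi/2]$.
Given a control, let $\varphi_t$ be the solution of the Loewner equation
$$\dot\varphi_t=-\varphi_t\;p_{\theta(4e^{-t})}(\varphi_t)\,,\quad
\varphi_0(z)=z\,,\qquad\text{where}\quad
p_\theta(z):=\frac{1-e^{-2i\theta}z}{1+e^{-2i\theta}z}\,,$$
and let $f^\theta:=\lim_{t\to\infty}e^t\varphi_t$.
\end{definition}

By Loewner's theory the functions $f^\theta$ belong to $\cS$ and are dense
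in $\cS$, see \cite[Ch.~3]{Du} and \cite[Ch.~6]{Pom}. The control
$\theta=0$ generates $k$.

Put $w=k(z)$, $W=e^tk(\varphi_t(z))$ and
$s=(1+\varphi_t)/(1-\varphi_t)=\sqrt{1+xW}$. Then
$\dot W=W(1-sp_\theta(\varphi_t))$ and
$p_\theta(\varphi_t)=(\cos\theta+is\sin\theta)/(s\cos\theta+i\sin\theta)$.
Hence
\begin{equation}\label{eq:W}
\frac{dW}{dx}=X(W,x,\theta(x))\,,\qquad W|_{x=4}=w\,,
\end{equation}
where
\begin{equation}\label{eq:X}
X(w,x,\theta):=\frac{w^2\sin^2\theta+i\,w^2\sqrt{1+xw}\,\sin\theta\cos\theta}
{1+xw\cos^2\theta}\,.
\end{equation}
The function $F^\theta(w):=W|_{x=0}$ is univalent in
$\C\setminus(-\infty,-1/4]$, and $f^\theta=F^\theta\circ k$. Comparing the
coefficients of $w^2$ gives
\begin{equation}\label{eq:a2}
a_2(f^\theta)-2=\tfrac12(F^\theta)''(0)
=-\int_0^4\big(\sin^2\theta+i\sin\theta\cos\theta\big)\,dx\,.
\end{equation}

Let $L$ be a real coefficient functional. For a power series $\Psi(w)$ put
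$\ell(\Psi):=L(\Psi\circ k)$. Then
\begin{equation}\label{eq:P}
P(x)=\ell\Big(\frac{w^2}{1+xw}\Big)\,.
\end{equation}
We also set
$$U_x(w):=\frac{w^2}{\sqrt{1+xw}}\,,\qquad K(x,y):=\ell(U_x'\,U_y)\,,$$
so that $K$ is a real polynomial. Integrals without limits and the norms
$\|\cdot\|_p$ refer to the interval $[0,4]$.

\begin{lemma}\label{lem:exp}
Uniformly for all controls $\theta$,
\begin{multline*}
\Re L(k-f^\theta)=\int \sin^2\theta\;P(x\cos^2\theta)\,dx\\
+\iint_{x<y}K(x,y)\,\theta(x)\theta(y)\,dx\,dy
+O\big(\|\theta\|_2^2\,\|\theta\|_4^2\big)\,.
\end{multline*}
\end{lemma}

\begin{proof}
Write $X_x=X(\cdot,x,\theta(x))$. Iterating (\ref{eq:W}) we obtain
$$w-F^\theta=\int X_x\,dx-\iint_{x<y}X_x'X_y\,dx\,dy+\cdots.$$
The $j$-th term is a $j$-fold integral of an expression with real
coefficients which is multilinear in $X_{x_1},\dots,X_{x_j}$ and their
$w$-derivatives. It is $O(w^{j+1})$, so only finitely many terms contribute
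to $\ell$.

By (\ref{eq:X}), the real parts of the Taylor coefficients of $X_x$ are
$O(\theta(x)^2)$. Their imaginary parts are the coefficients of
$\theta(x)U_x$, up to $O(|\theta(x)|^3)$. In view of (\ref{eq:P}), the term
$j=1$ gives the first integral in the lemma. The term $j=2$ gives the second
one, with an error $O(\|\theta\|_2^4+\|\theta\|_1\|\theta\|_3^3)$. For
$j=3$, each contribution to the real part contains the real part of at least
one factor, so it is $O(\|\theta\|_2^2\|\theta\|_1^2)$. The terms with
$j\ge4$ are $O(\|\theta\|_1^4)$. It remains to use
$\|\theta\|_1\le C\|\theta\|_2\le C\|\theta\|_4$ and
$\|\theta\|_3^3\le\|\theta\|_2\|\theta\|_4^2$.
\end{proof}

\begin{definition}
The \textit{second variation} of $L$ is the quadratic form
$$q(\eta):=\int P\eta^2\,dx+\iint_{x<y}K(x,y)\,\eta(x)\eta(y)\,dx\,dy$$
on the real space $L^2=L^2[0,4]$. For $L(f)=a_n$ we denote it by $q_n$.
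\end{definition}

For example, $P_2=1$, $P_3=4-x$, and
\begin{equation}\label{eq:q23}
q_2(\eta)=\int\eta^2\,dx\,,\qquad
q_3(\eta)=\int(4-x)\eta^2\,dx+\Big(\int\eta\,dx\Big)^2\,.
\end{equation}

\begin{corollary}\label{cor:nec}
If $\Re L$ has a local maximum on $\cS$ at $k$, then $q\ge0$. If $q\ge0$,
then $P\ge0$ on $[0,4]$.
\end{corollary}

\begin{proof}
For bounded $\eta$ we have $f^{\eps\eta}\to k$ as $\eps\to0$, and
$\Re L(k-f^{\eps\eta})=\eps^2q(\eta)+O(\eps^4)$. This proves the first
claim. For the second, test $q$ on indicator functions of short intervals.
\end{proof}

\begin{remark}\label{rem:pmp}
Let $L_t$ be the functional of \cite[Theorem 1.4]{Ro} for $F=k$, and let
$h_\theta(z)=-zp_\theta(z)$. The computation leading to (\ref{eq:W}) shows
that
$$\Re L_t(h_0)-\Re L_t(h_\theta)=x\sin^2\theta\;P(x\cos^2\theta)\,,
\qquad x=4e^{-t}\,.$$
This justifies the comments made before Theorem \ref{thm:strict}.
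\end{remark}

We now change the unknown function. For $\eta\in C^1[0,4]$ define
\begin{equation}\label{eq:V}
V(\zeta):=\frac1{\sqrt\zeta}\int\frac{\eta(y)\,dy}{\sqrt{\zeta-y}}\,.
\end{equation}
This function is holomorphic in $\hat\C\setminus[0,4]$ and vanishes at
$\infty$. Its boundary values are $V(x\pm i0)=\tilde v(x)\mp i\pi v(x)$,
where
\begin{equation}\label{eq:abel}
\sqrt x\,v(x)=\frac1\pi\int_x^4\frac{\eta(y)\,dy}{\sqrt{y-x}}\,,\qquad
\sqrt x\,\tilde v(x)=\int_0^x\frac{\eta(y)\,dy}{\sqrt{x-y}}\,.
\end{equation}
By Cauchy's formula $V(\zeta)=\int v(y)(\zeta-y)^{-1}dy$. Hence
$\tilde v(x)=\mathrm{p.v.}\int v(y)(x-y)^{-1}dy$, and we use the tilde for
this Hilbert transform in general. By Abel's inversion formula, every
$v\in C_c^\infty(0,4)$ arises in this way, namely from the smooth function
\begin{equation}\label{eq:inv}
\eta_v(y):=-\int_y^4\frac{(\sqrt x\,v(x))'}{\sqrt{x-y}}\,dx\,.
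\end{equation}
We use the notation
$$g[x,y]:=\frac{g(x)-g(y)}{x-y}\,,\qquad
\cD(g,h):=\iint_{\R^2}g[x,y]\,h[x,y]\,dx\,dy\,,$$
where functions in $C_c^\infty(0,4)$ are extended by zero.

\begin{theorem}\label{thm:form}
For $\eta\in C^1[0,4]$,
\begin{equation}\label{eq:form1}
q(\eta)=\int P\sqrt x\,v\,(\sqrt x\,\tilde v)'\,dx
-\frac34\iint P[x,y]\,v(x)v(y)\,dx\,dy\,.
\end{equation}
In particular, for $v\in C_c^\infty(0,4)$,
\begin{equation}\label{eq:form2}
2q(\eta_v)=\cD(Hv,v)-\iint P[x,y]\,v(x)v(y)\,dx\,dy\,.
\end{equation}
\end{theorem}

\begin{proof}
We have $q(\eta)=\ell(\Psi)$ for
$$\Psi(w):=\int\frac{w^2\eta(x)^2}{1+xw}\,dx
+\iint_{x<y}\eta(x)\eta(y)\,U_x'(w)U_y(w)\,dx\,dy\,.$$
Put $w=-1/\zeta$. Since $w^2/(1+xw)=1/(\zeta(\zeta-x))$, it follows from
(\ref{eq:P}) and linearity that
\begin{equation}\label{eq:res}
\ell(\Psi)=\frac1{2\pi i}\oint_{|\zeta|=5}
P(\zeta)\,\zeta\,\Psi(-1/\zeta)\,d\zeta\,.
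\end{equation}
From $U_x=\zeta^{-3/2}(\zeta-x)^{-1/2}$ and $d/dw=\zeta^2\,d/d\zeta$ we get
$$\zeta\,U_x'U_y=-\frac1{\sqrt{\zeta-y}}\left(
\frac{3}{2\zeta\sqrt{\zeta-x}}
+\frac{\partial}{\partial x}\frac1{\sqrt{\zeta-x}}\right).$$
The first summand contributes $-\frac34V^2$ to $\zeta\Psi$. In the second we
integrate by parts over $0<x<y$. The boundary term at $x=y$ cancels the
single integral in $\zeta\Psi$. Thus $\zeta\Psi=M-\frac34V^2$ with
$$M(\zeta):=\int\frac{\eta(y)}{\sqrt{\zeta-y}}
\left(\frac{\eta(0)}{\sqrt\zeta}
+\int_0^y\frac{\eta'(\xi)\,d\xi}{\sqrt{\zeta-\xi}}\right)dy\,.$$

The function $M$ is holomorphic off $[0,4]$, and
$|M(\zeta)|\le C(1+|\zeta|^{-1/2})$. At $\zeta=x+i0$ the integrand is real
for $y<x$. For $y>x$ the first factor is $-i\eta(y)/\sqrt{y-x}$, and the
real part of the second factor is
$$\frac{\eta(0)}{\sqrt x}+\int_0^x\frac{\eta'(\xi)\,d\xi}{\sqrt{x-\xi}}
=(\sqrt x\,\tilde v)'\,.$$
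Hence $\Im M(x+i0)=-\pi\sqrt x\,v\,(\sqrt x\,\tilde v)'$. Collapsing the
contour in (\ref{eq:res}) onto $[0,4]$, we see that $M$ contributes the
first term of (\ref{eq:form1}). The second term follows from
$$\frac1{2\pi i}\oint\frac{P(\zeta)\,d\zeta}{(\zeta-x)(\zeta-y)}=P[x,y]\,.$$

The first term of (\ref{eq:form1}) equals
$\int Hv\tilde v'+\frac12\int Pv\tilde v$. For $v\in C_c^\infty(0,4)$ we
have $\tilde v'(x)=\mathrm{p.v.}\int_\R(v(x)-v(y))(x-y)^{-2}dy$. Symmetrizing
in $x$ and $y$ gives $\int Hv\tilde v'=\frac12\cD(Hv,v)$ and
$\int Pv\tilde v=\frac12\iint P[x,y]v(x)v(y)$. This proves
(\ref{eq:form2}).
\end{proof}

\section{Needle variations and Bombieri's conjecture}\label{sec:3}

We concentrate the variation at a single time $x_0$. What is concentrated,
however, is the transform $v$ and not the control $\eta_v$ itself, and the
needle is spread over many scales.

\begin{definition}[Logarithmic needle variations]\label{def:needle}
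Let $x_0\in[0,4]$, and let the sign $\pm$ be such that $x_0\pm r\in(0,4)$
and $H(x_0\pm r)>0$ for all small $r>0$. Fix $\psi\in C_c^\infty(-2,-1)$
with $\psi\ge0$ and $\int_\R\psi=1$. For large $T$ define
$$u_T(x_0\pm r):=\psi\Big(\frac{\log r}{T}\Big)\quad(r>0)\,,\qquad
u_T:=0\ \text{ elsewhere}\,,$$
and let $v_T:=u_T/\sqrt H\in C_c^\infty(0,4)$. We call $\eta_{v_T}$ a
\textit{logarithmic needle variation at $x_0$}.
\end{definition}

\begin{proposition}\label{prop:needle}
Suppose that $H\not\equiv0$, that $H\ge0$ on $[0,4]$, and that $H$ has a
zero of order $\nu\ge2$ at $x_0\in[0,4]$. Then $q(\eta_{v_T})<0$ for all
large $T$.
\end{proposition}

\begin{proof}
Write $b=\sqrt H$, $u=u_T$ and $v=v_T$, so that $u=bv$. For $x,y\in[0,4]$ we
have the identity
$$(Hv)[x,y]\;v[x,y]=u[x,y]^2-b[x,y]^2\,v(x)v(y)\,,$$
which is familiar from ground state representations of nonlocal forms,
cf.~\cite{FLS}. If $x$ or $y$ lies outside $[0,4]$, the left side equals
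$u[x,y]^2$. Therefore (\ref{eq:form2}) becomes
\begin{equation}\label{eq:ground}
2q(\eta_v)=\cD(u,u)-\iint\big(b[x,y]^2+P[x,y]\big)\,v(x)v(y)\,dx\,dy\,.
\end{equation}

(i) We bound the double integral from below. Let $x=x_0\pm r$ and
$y=x_0\pm r'$, where $0<r'<r$ and $r$ is small. Then
$b(x_0\pm r)=r^{\nu/2}b_0(r)$ with $b_0$ smooth and $b_0(0)>0$. Hence
$\frac{d}{dr}b(x_0\pm r)\ge c\,r^{\nu/2-1}$, and since $\nu\ge2$,
$$|b[x,y]|\ge c\,\frac{r^{\nu/2}-r'^{\,\nu/2}}{r-r'}\ge c\,r^{\nu/2-1}\,.$$
If $x_0>0$, then $P$ has a zero of order $\nu$ at $x_0$, so
$|P[x,y]|\le Cr^{\nu-1}$. If $x_0=0$, then $P$ is increasing to the right of
$0$, so $P[x,y]\ge0$. In both cases
$$b[x,y]^2+P[x,y]\ge c\,r^{\nu-2}\ge c\,(rr')^{\nu/2-1}
\ge c\,\frac{b(x)b(y)}{rr'}\,.$$
The support of $u_T$ shrinks to $x_0$ as $T\to\infty$. For large $T$ the
double integral in (\ref{eq:ground}) is thus at least
$$c\left(\int_0^\infty\psi\Big(\frac{\log r}{T}\Big)\frac{dr}{r}\right)^2
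=c\,T^2\,.$$

(ii) Let $\phi(\tau)=\psi(\tau/T)$. The substitution $r=e^\tau$ gives
$$\cD(u,u)=\iint_{\R^2}
\frac{(\phi(\tau+h)-\phi(\tau))^2}{4\sinh^2(h/2)}\,d\tau\,dh
+2\int_\R\phi^2\,d\tau\,,$$
where the last term comes from pairs of points on opposite sides of $x_0$.
Since $\int_\R(\phi(\tau+h)-\phi(\tau))^2d\tau\le h^2\int_\R\phi'^2\,d\tau$,
we obtain $\cD(u,u)\le C/T+CT$.

Consequently $2q(\eta_{v_T})\le C/T+CT-cT^2$, which is negative for large
$T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
By Corollary \ref{cor:nec} we have $q\ge0$, and $H\ge0$ on $[0,4]$. Also
$H\not\equiv0$, because the $H_j$ have different degrees. By Proposition
\ref{prop:needle}, all zeros of $H=xP$ in $[0,4]$ are simple. As $H\ge0$,
none of them lies in $(0,4)$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
If $\lambda<\sigma_{mn}$, then $\Re(a_n-\lambda a_m)$ has a local maximum at
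$k$. By Corollary \ref{cor:nec}, $q_n-\lambda q_m\ge0$, and
$H_n\ge\lambda H_m$ on $[0,4]$. Since $B:=B_{mn}=\inf_{(0,4)}H_n/H_m$, we
conclude that
\begin{equation}\label{eq:upper}
0\le\sigma_{mn}\le B\qquad\text{and}\qquad q_n-\sigma_{mn}\,q_m\ge0\,.
\end{equation}

Each $H_j$ is positive on $(0,4)$ and has a simple zero at $0$. For odd $j$
it has a simple zero at $4$. For even $j$ it satisfies
$H_j(4-x)=2j-H_j(x)$, and in particular $H_j(4)=2j$. So if $m$ is even and
$n$ is odd, then $B=0$ and hence $\sigma_{mn}=0$.

In all other cases $H_n/H_m$ extends to a continuous map
$[0,4]\to(0,\infty]$, which attains its minimum $B$ at some point $x_0$. The
polynomial $H:=H_n-BH_m\not\equiv0$ is nonnegative on $[0,4]$. We claim that
$x_0$ is a multiple zero of $H$.
\begin{itemize}
\item If $0<x_0<4$, this holds because $H\ge0$ and $H(x_0)=0$.
\item If $x_0=0$, or if $x_0=4$ and $m,n$ are odd, then both factors of
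$H=H_m\cdot(H_n/H_m-B)$ vanish at $x_0$.
\item If $n$ is even, then $x_0\ne4$. Indeed, for odd $m$ the quotient is
infinite at $4$. For even $m$, the equality $x_0=4$ would give $B=n/m$ and
$H(4-x)=-H(x)$, which is impossible.
\end{itemize}
By Proposition \ref{prop:needle} the form $q_n-Bq_m$ takes negative values.
Now (\ref{eq:upper}) shows that $\sigma_{mn}<B$.
\end{proof}

\begin{remark}
Ordinary needles in the control would not suffice. At a multiple zero
$x_0>0$ of $H$ one finds $K(x_0,x_0)=3P(0)/(2x_0)$. So if $P(0)>0$, then $q$
is positive on the indicator functions of short intervals around $x_0$.
\end{remark}

\section{The Bombieri numbers}\label{sec:4}

In this section $(m,n)$ is as in Theorem \ref{thm:main2}. Let $d=2$ if $n$
is even and $d=3$ if $n$ is odd, and put $\omega:=P_d$. Thus $\omega=1$ or
$\omega=4-x$. The polynomial $\omega$ divides $P_m$ and $P_n$, and
$P_n/\omega>0$ on $[0,4]$. By Bombieri's theorem (\ref{eq:bombieri}) and
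Corollary \ref{cor:nec},
\begin{equation}\label{eq:coerc}
n-\Re a_n\ge c\,(d-\Re a_d)\ \text{ near } k\,,\qquad\text{and}\qquad
q_n\ge c\,q_d\,.
\end{equation}
We first check that the second variation determines $\sigma_{mn}$.

\begin{proposition}\label{prop:rayleigh}
We have $\sigma_{mn}=\max\{\lambda\ge0: q_n-\lambda q_m\ge0\}$.
\end{proposition}

\begin{proof}
Let $\lambda>0$ and $q=q_n-\lambda q_m\ge0$. By (\ref{eq:upper}) it suffices
to show that $\sigma_{mn}\ge\lambda$. By density we need only consider
functions $f^\theta\to k$. For these, (\ref{eq:a2}) shows that
$$E:=\int(\omega\theta^2+\theta^4)\,dx\to0\,.$$
Splitting $[0,4]$ at $4-h$, where $h=E^{1/3}$, we get
$\|\theta\|_2^2\le E/h+\sqrt{hE}=2E^{2/3}$. Hence the error term in Lemma
\ref{lem:exp} is $O(E^{7/6})$.

Next, $d-\Re a_d\ge cE$. For $d=2$ this follows from (\ref{eq:a2}). For
$d=3$ it follows from Lemma \ref{lem:exp}, because the double integral is
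$(\int\theta)^2$ and $4-x\cos^2\theta\ge\max(4-x,4\sin^2\theta)$. By
(\ref{eq:coerc}), therefore, $n-\Re a_n\ge cE$.

Now apply Lemma \ref{lem:exp} to $L=a_n-\lambda a_m$. The polynomial
$P/\omega$ is nonnegative on $[0,4]$ by Corollary \ref{cor:nec}, and
$\omega(x\cos^2\theta)\ge\omega(x)$. Thus
$$\sin^2\theta\;P(x\cos^2\theta)\ge
\max\big\{0,\ P(x)\theta^2-C\omega(x)\theta^4\big\}\,.$$
Fix $\delta>0$. Let $\theta_1=\theta$ where $|\theta|\le\delta$, and
$\theta_1=0$ elsewhere. Then $\|\theta-\theta_1\|_1\le\delta^{-3}E$ and
$\|\theta\|_1\to0$. Replacing $\theta$ by $\theta_1$ therefore changes the
double integral by $o(E)$, and we obtain
$$\Re L(k-f^\theta)\ge q(\theta_1)-C\delta^2E-o(E)\ge-C\delta^2E-o(E)\,.$$
As $\delta$ is arbitrary, $\lambda(m-\Re a_m)\le(1+o(1))(n-\Re a_n)$.
\end{proof}

Let $\cH$ be the completion of $L^2$ in the norm $\sqrt{q_d}$. We represent
$\eta$ by its primitive $\Lambda(x)=\int_x^4\eta$. If $d=2$, then $\cH$
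consists of all $\Lambda$ with $\Lambda'\in L^2$ and $\Lambda(4)=0$. If
$d=3$, the functional $\eta\mapsto\int\eta$ is unbounded with respect to
$(\int\omega\eta^2)^{1/2}$, even on functions supported arbitrarily close to
$4$. By (\ref{eq:q23}), $\cH$ then consists of all locally absolutely
continuous $\Lambda$ on $[0,4)$ with
$$\|\Lambda\|^2=\int\omega\Lambda'^2\,dx+\Lambda(0)^2<\infty\,,$$
without any condition at $4$. In both cases
\begin{equation}\label{eq:point}
|\Lambda(x)|^2\le C\,\|\Lambda\|^2\log\frac{8}{4-x}\,.
\end{equation}
Two integrations by parts show that the double integral in $q$ is a bounded
quadratic form in $(\Lambda(0),\Lambda)\in\R\oplus L^2$. By
(\ref{eq:point}) and dominated convergence, it is weakly sequentially
continuous on $\cH$. In particular $q_m$ and $q_n$ extend continuously to
$\cH$, and $\sigma_{mn}>0$ by (\ref{eq:coerc}) and Proposition
\ref{prop:rayleigh}.

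From now on let $0<\lambda<B=B_{mn}$, and let $q$, $H$, $P$, $K$ belong to
$L=a_n-\lambda a_m$. Since $P\ge(1-\lambda/B)P_n$, we have $P/\omega>0$ on
$[0,4]$. We denote by $\cU$ a convex neighborhood of $[0,4]$ in $\C$ in which
$P/\omega$ has no zeros.

\begin{definition}
An element $\Lambda\in\cH\setminus\{0\}$ is a \textit{Jacobi field for
$\lambda$} if $q(\Lambda,\cdot)=0$ on $\cH$. Here $q(\cdot,\cdot)$ is the
symmetric bilinear form of $q$.
\end{definition}

\begin{lemma}\label{lem:jacobi}
\begin{itemize}
\item[(a)] The smallest $\lambda\in(0,B)$ which has a Jacobi field is
$\sigma_{mn}$.
\item[(b)] Every Jacobi field extends holomorphically to $\cU$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A Jacobi field satisfies $\lambda q_m(\Lambda)=q_n(\Lambda)>0$, so
$\lambda\ge\sigma_{mn}$ by (\ref{eq:upper}). Now let $\lambda=\sigma_{mn}$,
which is less than $B$ by Theorem \ref{thm:main1}. Then $q\ge0$, and by the
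maximality in Proposition \ref{prop:rayleigh} there are unit vectors
$\Lambda_j$ with $q(\Lambda_j)\to0$. We may assume that they converge weakly
to some $\Lambda$. If $\Lambda=0$, then $\Lambda_j(0)\to0$ and the double
integrals tend to $0$, so $\liminf q(\Lambda_j)\ge\min_{[0,4]}P/\omega>0$.
Hence $\Lambda\ne0$. Weak lower semicontinuity gives $q(\Lambda)=0$, and
since $q\ge0$, $\Lambda$ is a Jacobi field.

(b) For $\eta,\eta_1\in L^2$, the number $2q(\eta,\eta_1)$ is the integral
of $\eta_1(x)$ against
$$2P(x)\eta(x)+\int K(y,x)\eta(y)\,dy
+\int_x^4\big(K(x,y)-K(y,x)\big)\eta(y)\,dy\,.$$
We integrate by parts and pass to the completion. It follows that a Jacobi
field satisfies
$$2P(x)\Lambda'(x)=p(x)+\int_x^4K^*(x,y)\Lambda(y)\,dy$$
with polynomials $p$ and $K^*$. The integral is $O(\sqrt{4-x})$. If $d=3$,
the finiteness of $\int\omega\Lambda'^2$ thus forces $p(4)=0$. In both cases
$\Lambda'\in L^1$, and with $y=4+s(x-4)$,
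$$\Lambda'(x)=\frac{p(x)}{2P(x)}
+\frac{4-x}{2P(x)}\int_0^1K^*(x,y)\Lambda(y)\,ds\,.$$
Both quotients are holomorphic in $\cU$. Given $\Lambda(4)$, this Volterra
equation has a unique continuous solution, and Picard iteration along
segments from $4$ converges to it locally uniformly in $\cU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By Lemma \ref{lem:jacobi}\,(a) we have to show that $\lambda$ has a Jacobi
field if and only if (\ref{eq:ode}) has a solution satisfying (i) and (ii).
Denote the left side of (\ref{eq:ode}) by $\cT V$, and put
$S(\zeta):=\sqrt{\zeta(\zeta-4)}\sim\zeta$.

\smallskip
\textit{Step 1. The transform of a holomorphic $\Lambda$.}
Let $\Lambda\in\cH$ be holomorphic in $\cU$, and let $\eta=-\Lambda'$. The
transform (\ref{eq:V}) extends continuously to $\cH$, and
$$\sqrt\zeta\,V(\zeta)
=\frac{\Lambda(0)}{\sqrt\zeta}+\frac12\int\frac{\Lambda(y)\,dy}{(\zeta-y)^{3/2}}
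=\int\frac{\eta(y)\,dy}{\sqrt{\zeta-y}}+\frac{\Lambda(4)}{\sqrt{\zeta-4}}\,.$$
Thus $V=0$ only if $\Lambda=0$. Writing $\int_0^4=\int_0^\zeta-\int_4^\zeta$,
we find that
\begin{equation}\label{eq:ab}
V=\alpha+\beta/S\,,\qquad \alpha,\beta\text{ holomorphic in }\cU\,,\qquad
\omega(4)\beta(4)=0\,.
\end{equation}
Here $\beta(4)=\Lambda(4)$, and on $(0,4)$ we have $\alpha=\tilde v$, with
$\tilde v$ given by (\ref{eq:abel}), and
\begin{equation}\label{eq:beta}
\frac{\beta(x)-\beta(4)}{\sqrt{4-x}}=\int_x^4\frac{\eta(y)\,dy}{\sqrt{y-x}}\,.
\end{equation}
Conversely, let $V$ satisfy (i) and (\ref{eq:ab}), and let $V$ be real on
$\R\setminus[0,4]$. Abel's inversion formula solves (\ref{eq:beta}) by a
function $\eta$ which is holomorphic in $\cU$. The transform of
$\Lambda(x)=\beta(4)+\int_x^4\eta$ differs from $V$ by an entire function
which vanishes at $\infty$. So it is equal to $V$.

\smallskip
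\textit{Step 2. The Jacobi equation.}
We claim that for $\Lambda$ as in Step 1 and $v_1\in C_c^\infty(0,4)$,
\begin{equation}\label{eq:polar}
2q(\Lambda,\eta_{v_1})=\int v_1\,
\big(2H\alpha'+H'\alpha-[HV]_+'-[PV]_+\big)\,dx\,.
\end{equation}
First let $\Lambda(4)=0$. For every polynomial $g$ we have
$[gV]_+(x)=\int g[x,y]v(y)\,dy$ and $\widetilde{gv}=g\tilde v-[gV]_+$. We
polarize (\ref{eq:form1}) and use the antisymmetry of the Hilbert transform.
This gives
$$2q(\Lambda,\eta_{v_1})=\int v_1\Big(H\tilde v'+\tfrac12P\tilde v
+(\widetilde{Hv})'-\tfrac12\widetilde{Pv}-\tfrac32[PV]_+\Big)dx\,,$$
which is (\ref{eq:polar}). If $\Lambda(4)\ne0$, then $d=3$, and $\Lambda$ is
the limit in $\cH$ of $C^1$ controls which agree with $-\Lambda'$ outside
shrinking neighborhoods of $4$. These changes do not affect $\tilde v$ on
the support of $v_1$, and the Laurent coefficients of $V$ converge. So
(\ref{eq:polar}) holds in general.

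The functions $\eta_{v_1}$ are dense in $L^2$, and hence in $\cH$. Indeed,
if $g\in L^2$ is orthogonal to all of them, then
$\int_0^xg(y)(x-y)^{-1/2}dy$ is constant by (\ref{eq:inv}). Thus $g$ is a
multiple of $y^{-1/2}$, and so $g=0$. We conclude that $\Lambda\ne0$ is a
Jacobi field if and only if the bracket in (\ref{eq:polar}) vanishes.

A direct computation shows that
\begin{equation}\label{eq:split}
\cT V=\big(2H\alpha'+H'\alpha-[HV]_+'-[PV]_+\big)
+\frac{\zeta}{S}\,\mathcal E\beta\,,
\end{equation}
where
$$\mathcal E\beta:=2P\beta'+P'\beta-\frac{P\beta}{\zeta-4}\,.$$
Since $P(4)\beta(4)=0$, the function $\mathcal E\beta$ is holomorphic in
$\cU$. If $d=3$, it vanishes at $4$.

\smallskip
\textit{Step 3. From a Jacobi field to a solution.}
Let $\Lambda$ be a Jacobi field. By Lemma \ref{lem:jacobi}\,(b) and Step 2,
the function $\rho:=(S/\zeta)\,\cT V$ coincides with $\mathcal E\beta$ in
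$\cU\setminus[0,4]$. So $\rho$ is entire and of polynomial growth, and
$(V,\rho)$ has the required properties.

\smallskip
\textit{Step 4. From a solution to a Jacobi field.}
Let $(V,\rho)$ be a solution. The equation is linear and has real
coefficients, so we may assume that $V$ is real on $\R\setminus[0,4]$. With
$g=\sqrt{P/(\zeta-4)}$ put
$$\beta_0(\zeta):=\frac1{g(\zeta)}\int_4^\zeta\frac{\rho\,g}{2P}\,d\xi\,.$$
By (ii) this function is holomorphic in $\cU$. It vanishes at $4$ and
satisfies $\mathcal E\beta_0=\rho$. Hence $Y:=V-\beta_0/S$ solves
$2HY'+H'Y=p$ in $\cU\setminus[0,4]$, where $p:=[HV]_+'+[PV]_+$.

At a simple zero $\zeta_0$ of $H$ this equation has the holomorphic solution
$\frac12H^{-1/2}\int_{\zeta_0}^\zeta pH^{-1/2}$, and any two local solutions
differ by a multiple of $H^{-1/2}$. Let $\alpha$ be the solution which is
holomorphic at $0$, continued to $\cU\setminus[4,\infty)$. Then
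$Y=\alpha+\gamma H^{-1/2}$ in $\cU\setminus[0,\infty)$ for some constant
$\gamma$.

If $d=2$, then $\alpha$ is holomorphic in $\cU$, while $H^{-1/2}$ changes
sign across $(4,\infty)$. So $\gamma=0$. If $d=3$, then $SH^{-1/2}$ is
holomorphic in $\cU$. So $\alpha$ is single--valued around $4$, and it must
be the solution which is holomorphic there.

In both cases $V$ has the form (\ref{eq:ab}). By Step 1 it is the transform
of a holomorphic $\Lambda\in\cH\setminus\{0\}$. By (\ref{eq:ode}), the
boundary values of $\cT V$ on the two sides of $(0,4)$ add up to zero. Hence
the bracket in (\ref{eq:split}) vanishes, and $\Lambda$ is a Jacobi field.
\end{proof}

It remains to integrate (\ref{eq:ode}). Let $N:=\max(m,n)-2=\deg P$, and
suppose that $P$ has distinct zeros $\zeta_1,\dots,\zeta_N$. For
$j=1,\dots,N$ put $T_j:=\cT(\zeta^{-j})$ and $\rho_j:=[ST_j/\zeta]_+$. Join
the zeros $\zeta_i\ne4$ to $\infty$ by disjoint simple arcs in
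$\C\setminus[0,4]$, and define
$$M_{ij}:=\int_{\zeta_i}^\infty\Big(\frac{\zeta\rho_j}{S}-T_j\Big)
\frac{d\zeta}{\sqrt H}\quad\text{if }\zeta_i\ne4\,,\qquad
M_{ij}:=\rho_j(4)\quad\text{if }\zeta_i=4\,.$$

\begin{corollary}\label{cor:det}
If $P$ has simple zeros, then the condition on $\lambda$ in Theorem
\ref{thm:main2} is equivalent to $\det(M_{ij})=0$.
\end{corollary}

\begin{proof}
Near $\infty$ write $V=\sum_{j=1}^N\mu_j\zeta^{-j}+R$ with
$R=O(\zeta^{-N-1})$. Then $\cT R=2\sqrt H(\sqrt HR)'=O(1/\zeta)$. So
(\ref{eq:ode}) is equivalent to $\rho=\sum\mu_j\rho_j$ together with
$$R=\frac1{2\sqrt H}\int_\infty^\zeta\sum_{j=1}^N\mu_j
\Big(\frac{\xi\rho_j}{S}-T_j\Big)\frac{d\xi}{\sqrt H}\,.$$
In particular $V\not\equiv0$ if and only if $\mu\ne0$. The continuation of
$R$ along the arc to $\zeta_i\ne4$ is holomorphic at $\zeta_i$ exactly when
$\sum_jM_{ij}\mu_j=0$. If this holds for all such $i$, then $R$ is
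holomorphic in the simply connected domain $\hat\C\setminus[0,4]$. For
$\zeta_i=4$, the equation $\sum_jM_{ij}\mu_j=0$ says that $\rho(4)=0$.
\end{proof}

\begin{remark}
For $(m,n)=(3,2)$ we have $H=\lambda\zeta(\zeta+\gamma)$ with
$\gamma=1/\lambda-4$. Then $T_1=-\lambda(2+\gamma/\zeta)$ and
$\rho_1=-2\lambda$. Up to a nonzero factor, $M_{11}$ equals
$$\int_\gamma^\infty\Big(1-\sqrt{\frac y{y+4}}-\frac\gamma{2y}\Big)
\frac{dy}{\sqrt{y(y-\gamma)}}=\log\frac{\gamma+4}{\gamma}-1\,.$$
We recover $\sigma_{32}=(e-1)/(4e)$, in agreement with \cite{GR}.
\end{remark}

\section{A needle variation for the integral of $(f')^\alpha$}\label{sec:5}

Here an ordinary needle close to the initial time is enough.

\begin{proof}[Proof of Theorem \ref{thm:royster}]
For small $\delta>0$ let $\eta=1/\delta$ on $[4-2\delta,4-\delta]$ and
$\eta=0$ elsewhere. Put $\Phi:=\int\eta(x)U_x\,dx$ and
$w_0:=-1/(4+\delta)$. On the support of $\eta$ we have
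$0<1+xw_0\le\delta$, and hence
$$U_x'(w_0)=\frac{2w_0}{(1+xw_0)^{1/2}}-\frac{xw_0^2}{2(1+xw_0)^{3/2}}
\le-c\,\delta^{-3/2}\,.$$
We can therefore fix $\delta$ so that
\begin{equation}\label{eq:delta}
\delta^{-1}+\tfrac13\Phi'(w_0)<0\,.
\end{equation}
Let $F:=F^{\eps\eta}=w+c_2w^2+\cdots$. By (\ref{eq:W}) and (\ref{eq:a2}), as
$\eps\to0$,
$$F'=1-i\eps\Phi'+O(\eps^2)\,,\qquad
c_2=-i\eps-\eps^2/\delta+O(\eps^3)\,,$$
where the first expansion is locally uniform in $|w|<1/4$.

The function $F'(1/\zeta)^{-1/3}=1-\frac23c_2/\zeta+\cdots$ is holomorphic
in $\hat\C\setminus[-4,0]$. Let $G$ be a primitive of it in
$\C\setminus(-\infty,0]$. We claim that $G$ is not injective for small
$\eps>0$.

Let $G_+$ and $G_-$ be the continuations of $G$ from above and from below to
a small fixed disk around $\zeta_0:=1/w_0<-4$. By the residue theorem
$G_+=G_-+J$, where $J=-\frac{4\pi i}{3}c_2$. On this disk
$G_-'=1+O(\eps)$. So the equation $G_-(\zeta_1)=G_+(\zeta_0)$ has a solution
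$$\zeta_1=\zeta_0+J\,F'(w_0)^{1/3}+O(\eps^3)\,.$$
By (\ref{eq:delta}),
$$\Im\zeta_1=\frac{4\pi}3\,\eps^2\Big(\delta^{-1}+\tfrac13\Phi'(w_0)\Big)
+O(\eps^3)<0\,.$$
If we move $\zeta_0$ slightly into the upper half--plane, then $\zeta_1$
stays in the lower half--plane. This proves the claim.

The function $g(s):=F(s^{-2})$ is univalent in $\Re s>0$, and a constant
multiple of $G(s^2)$ is a primitive of $(g')^{-1/3}$. Choose a disk in this
half--plane which contains two points at which $G(s^2)$ takes the same
value. Restricting $g$ to this disk and normalizing by affine maps, we
obtain $f\in\cS$ such that $I_{-1/3}f$ is not univalent. By Hurwitz's
theorem, $I_\alpha f$ is not univalent for any $\alpha$ sufficiently close
to $-1/3$.
\end{proof}

\end{document}
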